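# Generic uniqueness in optimal transport holds exactly when the dimensions differ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad, Kim and McCann expected that a generic smooth cost has a unique optimal plan for all smooth densities. McCann and Rifford left the corresponding question open on general closed manifolds. We settle it for every pair of closed manifolds. In equal dimensions the answer is negative: there is a nonempty open set of smooth costs, each of which has several optimal plans between some pair of smooth positive densities. In unequal dimensions the answer is positive, and the optimal plan is induced by a map from the manifold of larger dimension.

## 1. Introduction

Let $M,N$ be closed connected smooth manifolds of dimensions $m,n\ge1$, and let $c\in C^\infty(M\times N)$. An *optimal plan* between probability measures $\mu,\nu$ minimizes $\int c\,d\gamma$ among measures with these marginals. Call $c$ *uniquely minimizing* if the optimal plan is unique for all absolutely continuous $\mu,\nu$.

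### Previous results

The twist condition of Gangbo and Levin gives a unique optimal plan induced by a map, but no smooth cost on closed manifolds satisfies it. The subtwist condition [2], [1] gives uniqueness, but forces $M$ to be a topological sphere. Ahmad, Kim and McCann [1, §5] asked for smooth costs on the torus that give uniqueness for all smooth densities, and wrote: "we expect such costs to be generic".

The strongest results so far are due to McCann and Rifford [7]:

- Uniquely minimizing smooth costs exist on all $M\times N$.
- For *fixed* marginals, a generic cost has a unique optimal plan.
- If $m=n$, a generic cost has no cyclic chains. Thus finite cycles cannot cause non-uniqueness.
- If $m=n$, an open dense set of costs has densities whose unique optimal plan is not induced by a map.

They add: "We do not know if uniqueness of optimal plans between absolutely continuous measures holds for generic costs." Moameni and Rifford [8] later proved that costs with unique optimal plans are dense among continuous costs.

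### New results

**Theorem A.** *Let $m=n$. There is a nonempty set $\mathcal U\subset C^\infty(M\times N)$, open in the $C^r$ topology for some finite $r$, with the following property. For every $c\in\mathcal U$ and every $\mu$ with a smooth positive density, there is $\nu$ with a smooth positive density such that the optimal plan between $\mu$ and $\nu$ is not unique.*

*Moreover, consider the smooth costs for which uniqueness fails for some pair of smooth nonnegative densities. The $C^\infty$-interior of this set is $C^1$-dense.*

**Theorem B.** *Let $m>n$. There is a residual set of costs in $C^\infty(M\times N)$ such that, for every absolutely continuous $\mu$ and every $\nu$, the optimal plan is unique and is induced by a map $M\to N$.*

**Corollary.** *Uniquely minimizing costs are residual in $C^\infty(M\times N)$ if $m\neq n$. They are not even dense if $m=n$.*

In particular, the expectation of [1] is false on the torus.

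### Method

Theorem B is proved in §2. The argument draws on Tougeron's principle that finite multiplicity holds generically and on the Thom–Boardman stratification. It also uses Minty's parametrization, which was applied to optimal transport in [6].

For Theorem A we need a circulation of mass that costs nothing and survives every small perturbation of the cost. By [7], it cannot in general consist of cycles. We design a finite network of contact transformations such that every small perturbation of it contains a smaller and much more accurate network of the same kind (§§4–5). At each scale the circulating mass is cut and stacked, as in the construction of an odometer. The mass entering the next scale is then so small that the limiting densities are smooth. In §6 the network is realized by a cost.

The gain in accuracy comes from iterated commutators, written as Thue–Morse words. This step is inspired by the Solovay–Kitaev algorithm [3] and by work of Ghys [4] and Loray–Rebelo [5]. No results from these works are needed.

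## 2. Proof of Theorem B

Cover the triples $(x,y,y')$ with $y\ne y'$ by countably many products $O=U\times V\times V'$ of coordinate balls. We take each ball relatively compact in its chart, and $\overline V\cap\overline{V'}=\emptyset$. On $O$ define
$$\Phi(x,y,y')=\big(\partial_xc(x,y)-\partial_xc(x,y'),\ y,\ \partial_yc(x,y)\big)\in\mathbb R^{m+2n}.$$

**Lemma 2.1.** *For a residual set of costs, no $O$ contains a smooth curve $(x(t),y,y'(t))$, with $y$ constant, along which $\Phi$ is constant to infinite order at $t=0$, and such that either*

1. *$\dot x(0)\ne0$, or*
2. *$x$ is constant and $\dot y'(0)\neq0$.*

*Proof.* Put $D=m+2n+1$. Reparametrize so that $x_j(t)=x_j(0)+t$ in case 1, or $y'_j(t)=y'_j(0)+t$ in case 2, for some $j$. Then truncate the curve at degree $D$.

In case 1 the curve has $m+2n+(m+n-1)D$ parameters. The Taylor coefficients of orders $1,\dots,D$ of the first and third components of $\Phi$ give $(m+n)D$ equations, which is more. These coefficients depend linearly and surjectively on $c$. Indeed, near $(x(0),y)$ we may add to $c(\tilde x,\tilde y)$ the function $a(\tilde x)+\sum_i(\tilde y_i-y_i)b_i(\tilde x_j)$, and $\nabla a$ can be prescribed freely along an embedded arc.

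In case 2 there are $m+2n+(n-1)D$ parameters. The first component of $\Phi$ gives $mD$ equations, which is again more. Surjectivity follows by adding $\sum_i(\tilde x_i-x_i)b_i(\tilde y_j)$ near $(x,y'(0))$.

Fix a compact set of parameters. The costs with no solution in this set form an open set. To see density, choose a finite-dimensional space $F$ of perturbations that gives surjectivity at all nearby parameters. The pairs (perturbation, parameter) solving the equations form a manifold of dimension less than $\dim F$, so their projection to $F$ is null. A countable intersection finishes the proof. ∎

**Lemma 2.2.** *For such a cost, each $O$ is a countable union of sets on which $\Phi$ is injective with Lipschitz inverse.*

*Proof.* Let $\mathcal A$ be the countable ring generated by $1$, the components of $\Phi$, and all their partial derivatives. Fix $w\in O$ and let $\mathcal I=\{g\in\mathcal A:g(w)=0\}$. Choose $g_1,\dots,g_q\in\mathcal I$ whose differentials at $w$ form a basis of the span of $\{dg(w):g\in\mathcal I\}$. Let $W$ be the submanifold on which the $g_i$ vanish and have independent differentials. Only countably many $W$ arise, so it suffices to show that $\Phi|_W$ is an immersion at $w$.

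Suppose not. Then $d\Phi(w)$ and the $dg_i(w)$ have a common nonzero null vector. By Cramer's rule we may take it to be $\xi(w)$, where $\xi$ is a vector field with coefficients in $\mathcal A$. The choice of the $g_i$ gives $\xi\mathcal I\subset\mathcal I$. The components of $\xi\Phi$ lie in $\mathcal I$. Hence $\Phi$, and in particular $y$, is constant to infinite order along the integral curve through $w$.

Either $\dot x(0)\ne0$ on this curve, or the $x$-components of $\xi$ lie in $\mathcal I$. In the latter case $x$ is also constant to infinite order, and $\dot y'(0)\ne0$. Replacing $y$, and in the latter case $x$, by constants contradicts Lemma 2.1. ∎

Now fix $\mu,\nu$. By Kantorovich duality [9, Ch. 5], there are Lipschitz $u,v$ with $u(x)+v(y)\le c(x,y)$ such that every optimal plan is concentrated on the equality set $Z$. For each $O$ let
$$\Lambda=\{(y,\partial_yc(x,y)):(x,y)\in Z\cap(U\times V)\}.$$
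If $(y,q)\in\Lambda$, then $v(\tilde y)\le v(y)+q\cdot(\tilde y-y)+C|\tilde y-y|^2$ on $V$. Thus any two points of $\Lambda$ satisfy $(q-\tilde q)\cdot(y-\tilde y)\le2C|y-\tilde y|^2$. It follows that $(y,q)\in\Lambda$ is a Lipschitz function of $(2C+1)y-q\in\mathbb R^n$.

Suppose $u$ is differentiable at $x$, and $(x,y),(x,y')\in Z$ with $(x,y,y')\in O$. Then $\Phi(x,y,y')\in\{0\}\times\Lambda$. By Lemma 2.2, all such $x$ lie in countably many Lipschitz images of subsets of $\mathbb R^n$. Since $n<m$, they form a null set.

By Rademacher's theorem, $\mu$-almost every $x$ therefore has exactly one partner $T(x)$ in $Z$. Every optimal plan equals $(\mathrm{id},T)_\#\mu$ [1, Lemma 3.1]. ∎

## 3. Contact maps

From now on $m=n$. Write $Q(t)=[-t,t]^n$ and $\mathbf e=(1,0,\dots,0)$. The norm $\|\cdot\|_j$ is the largest supremum of a partial derivative of order at most $j$ of a component. For a function $f$, put $\mathrm jf(x)=(x,\nabla f(x),f(x))$.

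A *contact map* is a smooth map, defined on (cube)×(cube)×$\mathbb R$, of the form
$$g(x,p,z)=\big(X(x,p),\,P(x,p),\,z+S(x,p)\big),\qquad dS=P\cdot dX-p\cdot dx.\tag{1}$$
Compositions of contact maps are contact maps. The basic examples are the *lifts*
$$[T,\varphi](x,p,z)=\big(T(x),\ DT(x)^{-\top}(p+\nabla\varphi(x)),\ z+\varphi(x)\big).$$
We write $[T]=[T,0]$ and call $[x+a]$ a translation.

Let $\Sigma_b(x,p,z)=(x,bp,bz)$ and $g^b=\Sigma_b^{-1}g\Sigma_b$. This conjugation preserves (1). For $0<b\le1$ and $p$-domain $Q(1)$,
$$[T,b\varphi]^b=[T,\varphi],\qquad\|g^b-\tilde g^b\|_j\le b^{-1}\|g-\tilde g\|_j.\tag{2}$$

**Lemma 3.1 (composition).** *Suppose $g_i=(\text{translation})+e_i$, where $\sum\|e_i\|_r$ is small in terms of $r\ge1$ and $n$. Wherever it is defined, $g_t\cdots g_1$ differs from the composed translation by at most $2\sum\|e_i\|_j$ in $C^j$, for $1\le j\le r+1$.*

*Proof.* Let $E_t$ be the difference. As long as $\|E_{t-1}\|_r\le1$, the chain rule gives
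$$\|E_t\|_j\le(1+C\|e_t\|_1)\|E_{t-1}\|_j+(1+C\|E_{t-1}\|_r)\|e_t\|_j .$$
Use induction on $t$, first for $j=r$ and then for the other $j$. ∎

**Lemma 3.2 (transport).** *Let $k\ge2$ and $\lambda\in\{\frac12,1,2\}$. Let $g$ be a contact map over a cube $Q$ with $\|g-[\lambda x+a]\|_k\le\varepsilon$, where $\varepsilon$ is small in terms of $k,n$. Suppose $\|f\|_k\le1$ and $\mathrm jf(Q)$ lies in the domain of $g$. Let $\chi\in C_c^\infty(\operatorname{int}Q;[0,1])$ equal $1$ near $\operatorname{supp}f$.*

*Then $X_f(x)=X(x,\nabla f(x))$ is an embedding with $\|X_f-(\lambda x+a)\|_{k-1}\le C\varepsilon$. There is a smooth function $f^g$ on $\mathbb R^n$, supported in $X_f(Q)$, such that*
$$g(\mathrm jf(x))=\mathrm jf^g(X_f(x))\ \text{ if }\chi(x)=1,\qquad\|f^g\|_k\le\max(1,\lambda^{-k})\|f\|_k+C\varepsilon\|\chi\|_k .$$

We call $f^g$ the *transport* of $f$ by $g$ with cutoff $\chi$.

*Proof.* The claims about $X_f$ follow from the chain rule and convexity of $Q$. Put $\tilde f=(f+S(\cdot,\nabla f))\circ X_f^{-1}$. By (1), $\nabla\tilde f=P(\cdot,\nabla f)\circ X_f^{-1}$. Hence
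$$\partial^\gamma\tilde f=\lambda^{-|\gamma|}(\partial^\gamma f)\circ X_f^{-1}+O(\varepsilon)\qquad(|\gamma|\le k).$$
Take $f^g=(\chi\circ X_f^{-1})\tilde f$. The bound holds because $\chi=1$ near $\operatorname{supp}f$. ∎

Let $\mathfrak g_j$ be the space of vector fields $G=\xi(x)\cdot\partial_x+\varphi(x)\partial_z$ with $\xi,\varphi$ polynomial of degree at most $j$. The lift of $G$ is $\hat G=(\xi,\nabla\varphi-D\xi^\top p,\varphi)$. Lifting preserves the bracket $[G,H]=DH\cdot G-DG\cdot H$.

**Lemma 3.3.** *For $j\ge3$, the span of $[\mathfrak g_3,\mathfrak g_j]$ contains $\mathfrak g_{j+1}$.*

*Proof.* Brackets with $\partial_1$ give $\mathfrak g_{j-1}$. Brackets with $x\cdot\partial_x$ give the homogeneous fields of degree $j$. It remains to obtain $x^\kappa\partial_l$ with $|\kappa|=j+1\ge4$. Here $l\in\{1,\dots,n,z\}$, and we set $\kappa_z=0$. Writing $x^\kappa=x_ix^\gamma$, we have
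$$[x_ix_q\partial_q,\ x^\gamma\partial_l]=\gamma_qx^\kappa\partial_l-x^\gamma\,\partial_l(x_ix_q)\,\partial_q .$$
If $\kappa_l=0$, choose $q$ with $\gamma_q>0$. If $\kappa_l\notin\{0,3\}$, choose $i=q=l$. If $\kappa_l=3$, choose $i\ne l$ and $q=l$. In each case the bracket is a nonzero multiple of $x^\kappa\partial_l$. ∎

Fix a finite set $\mathcal G\subset\mathfrak g_3$ whose differences span $\mathfrak g_3$ and whose members satisfy $\xi_1\ge3/4$ on $Q(3)$. Small perturbations of $\partial_1$ provide such a set.

## 4. Networks and circulations

For small $s>0$ and an integer $k\ge2$, set
$$L=\lceil\log^2(1/s)\rceil,\quad\tau=\tfrac1{10L},\quad\beta=2^{-k-1},\quad\sigma=s^{10k},\quad d=2^n+|\mathcal G|+4,$$
$$I_1=\lceil k\log_2(1/s)\rceil,\qquad I=I_1+\lceil2\log_2(1/s)\rceil .$$
Put $\lambda_i=2$ for $i<I_1$ and $\lambda_i=1$ for $I_1\le i<I$. Define $\theta_0=1$ and $\theta_{i+1}=(1-8s)\lambda_i\theta_i/2$. Let $a_{i,1},\dots,a_{i,2^n}$ be the points $\theta_i(\pm\frac12,\dots,\pm\frac12)$. For small $s$ we have $s^2/3\le\theta_I\le s^2$.

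We define a labelled directed graph $\Gamma(s,k)$. Its vertices, called *cells*, are copies of $\mathbb R^n$. They are $C_0,\dots,C_6$ and $U_i,V_i$ for $0\le i\le I$. The arrows are listed below, with $0\le i<I$.

| Arrows | Labels |
|---|---|
| $C_0\to C_1$ | $[x+js\mathbf e]$, $0\le j<d$ |
| loop at $C_2$ | $[x+\tau\mathbf e]$ |
| $C_2\to C_3$ | $[\lambda x]$, $\lambda\in\{\frac12,1,2\}$ |
| loops at $C_3$ | $[x+s\xi,\ s\sigma\beta^I\varphi]$, $(\xi,\varphi)\in\mathcal G$ |
| loops at $C_4$ | $[x-s\xi,\ -s\sigma\beta^I\varphi]$, $(\xi,\varphi)\in\mathcal G$ |
| loop at $C_5$ | $[x-\tau\mathbf e]$ |
| $C_6\to C_0$ | $[x-js\mathbf e]$, $0\le j<d$ |
| $C_1\to C_2$, $C_3\to C_4$, $C_4\to C_5$, $C_5\to C_6$, $C_1\to U_I$, $V_I\to C_3$ | identity |
| $\pi:U_0\to V_0$ | identity |
| $\mathrm{in}_i:U_{i+1}\to U_i$ | $[x/\lambda_i+a_{i,1}]$ |
| $\mathrm{ret}_{i,j}:V_i\to U_i$, $1\le j<2^n$ | $[x-a_{i,j}+a_{i,j+1}]$ |
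| $\mathrm{out}_i:V_i\to V_{i+1}$ | $[\lambda_i(x-a_{i,2^n})]$ |

Each "loop" means a cycle of two arrows through an additional cell of its own. The first arrow has the stated label and the second has the identity. Thus the source $e^-$ and target $e^+$ of an arrow $e$ are always different. All in-degrees and out-degrees are at most $d$. There are $O(k\log(1/s))$ cells and arrows.

An **$(s,k)$-network** assigns to each arrow $e$ a contact map $g_e$ on $Q(3)\times Q(1)\times\mathbb R$. For $e=\pi$ the domain is only $Q(1)\times Q(1)\times\mathbb R$. The normalized errors of the network are
$$E_j=s^{-A_k}\max_e\|g_e-\text{label}(e)\|_j,\qquad A_k=(n+k+3)(k+3)+20k+1 .$$

A **configuration** of a network consists of the following data.

1. For each cell $\alpha$, a smooth function $f_\alpha$ supported in $Q(2)$, with $\|f_\alpha\|_k\le1$. The function $f_{U_0}$ is supported in $Q(1-2s)$.
2. For each arrow $e$, a smooth weight $w_e\ge0$ supported in $Q(2)$, and in $Q(1-s)$ if $e=\pi$. Every $x\in\operatorname{supp}w_e$ must be *tight*, meaning that
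$$g_e(\mathrm jf_{e^-}(x))=\mathrm jf_{e^+}(t_e(x))\quad\text{for a point }t_e(x)\in Q(2).$$
3. For each arrow $e$, a measure $0\le\omega_e\le w_e\,dx$ on the cell $e^-$, with $\omega_\pi\ne0$.

The *mass* $\mathfrak m$ of a configuration is the total mass of $\omega_\pi$. Its *concentration* is $\kappa=\|d\omega_\pi/dx\|_\infty/\mathfrak m$. Its *divergence* is the signed measure $\sum_e(\omega_e-(t_e)_\#\omega_e)$ on the disjoint union of the cells. We write $\|w\|_\ell=\max_e\|w_e\|_\ell$, and similarly for $f$.

**Proposition 4.1 (renormalization).** *Let $k\ge2$, $K=6A_{k+1}+3$ and $r\ge r_k:=5K+3$. There is $s_*(k,r)>0$ with the following property. Take an $(s,k)$-network with $s\le s_*(k,r)$ and $E_r\le1$, and let $k'\in\{k,k+1\}$. Then there is an $(s^6,k')$-network, whose data we mark with primes, such that:*

**(a)** *$E'_r\le1$ and $E'_{r+1}\le(1+E_{r+1})/4$.*

**(b)** *Each configuration of the new network with $(1+\sqrt s)\kappa'\le2$ pulls back to a configuration of the old network. The total variation of the divergence is unchanged, and*
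$$\mathfrak m=2^{nI}\mathfrak m',\qquad\kappa\le(1+\sqrt s)\kappa',\qquad\|w\|_\ell\le s^{-2n-3\ell-1}(\|w'\|_\ell+\mathfrak m)\quad(\ell\le k-2).$$

**(c)** *For the fixed pair of networks and any $\ell\ge0$, bounds on $\|f'\|_{\ell+2}$ and $\|w'\|_\ell$ imply bounds on $\|f\|_{\ell+2}$ and $\|w\|_\ell$.*

We prove this in §5. It has the following consequence.

**Theorem 4.2.** *If $s_0$ is small enough, every $(s_0,2)$-network with $E_{r_2}\le1$ has a configuration with mass $1$ and zero divergence.*

*Proof.* Let $s_j=s_0^{6^j}$. Take $s_0\le s_*(2,r_2)$ so small that $\prod(1+\sqrt{s_j})\le2$. Iterating the proposition gives $(s_j,k_j)$-networks.

We can arrange that $k_j\uparrow\infty$. Indeed, hold $k$ and $r$ fixed until $E_{r+1}\le1$ and $s_j\le s_*(k,r+1)$. This happens after finitely many steps by (a). Then increase $r$ by one. Once $r\ge r_{k+1}$, wait until $s_j\le s_*(k+1,r)$, increase $k$, and repeat.

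Put $\mathfrak m_0=1$ and $\mathfrak m_{j+1}=2^{-nI(s_j,k_j)}\mathfrak m_j$. Then $\mathfrak m_{j+1}\le s_j^{k_j}$, so $\mathfrak m_j$ decays faster than every power of $s_j$.

At a level $q$, define a configuration as follows. Let $f_{V_0}$ be the transport of $0$ by $g_\pi$, with a cutoff equal to $1$ on $Q(1-s_q)$. Let $\omega_\pi$ be uniform on $Q(1-2s_q)$ with mass $\mathfrak m_q$. Let $w_\pi$ be $\mathfrak m_q$ times a standard cutoff between these two cubes. All other data are zero. Then $\kappa\le1$.

Pull this configuration back to level $0$. The result has mass $1$, and its divergence has total variation at most $2\mathfrak m_q$.

Fix $\ell$, put $C_\ell=2n+3\ell+1$, and choose $j$ with $k_j\ge\ell+2$. For every $q>j$, the configuration at level $j$ satisfies $\|f\|_{\ell+2}\le1$ and
$$\|w\|_\ell\le\sum_{i\ge j}\mathfrak m_i(s_j\cdots s_i)^{-C_\ell}\le\sum_{i\ge j}\mathfrak m_is_i^{-2C_\ell}<\infty .$$
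By (c), the functions and weights at level $0$ are bounded in $C^\ell$, uniformly in $q$.

Along a subsequence $q\to\infty$, the functions and weights therefore converge in $C^\infty$, and the measures converge weakly. Tightness passes to the limit where the limiting weight is positive, and then to its support by continuity. The mass and the inequalities $\omega_e\le w_e\,dx$ are preserved. The maps $t_e$ are restrictions of the maps $X_f$ of Lemma 3.2, which converge uniformly. Hence the limiting divergence is zero. ∎

## 5. Proof of Proposition 4.1

Constants in this section depend only on $n,k,r$, and $s$ is small in terms of them. We identify arrows with their maps. Products are read from right to left.

### 5.1. Stacking

Set $\pi_0=\pi$, and define maps from $U_{i+1}$ to $V_{i+1}$ by
$$\pi_{i+1}=\mathrm{out}_i\ \pi_i\ \mathrm{ret}_{i,2^n-1}\ \pi_i\cdots\mathrm{ret}_{i,1}\ \pi_i\ \mathrm{in}_i .\tag{3}$$
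Write $\bar\pi_i=(\pi_i)^{\beta^i}$. We claim that $\bar\pi_i$ is defined on $Q(\theta_i)\times Q(1)\times\mathbb R$, and that for $j=r,r+1$,
$$\varepsilon_{i,j}:=\|\bar\pi_i-\mathrm{id}\|_j\le C\,2^{(n+k+3)i}s^{A_k}E_j\le s^{20k}E_j.\tag{4}$$
The last inequality follows from $I\le(k+3)\log_2(1/s)$.

Let $\Lambda_i=[x/\lambda_i]\Sigma_\beta$. This is a diagonal linear map with entries in $[\beta,1]$. We have $\bar\pi_{i+1}=\Lambda_i^{-1}\Pi_i\Lambda_i$, where
$$\Pi_i=\big([x/\lambda_i]\,\mathrm{out}_i^{\beta^i}\big)\ \bar\pi_i\ \mathrm{ret}_{i,2^n-1}^{\beta^i}\cdots\bar\pi_i\ \big(\mathrm{in}_i^{\beta^i}\,[\lambda_ix]\big).\tag{5}$$
Assume (4) for $i$. By (2), every factor in (5) is within $O(s^{20k})$ of a translation in $C^r$.

The map $\Lambda_i$ sends the proposed domain into $Q((1-8s)\theta_i/2)\times Q(1/4)\times\mathbb R$. The successive visits to $U_i$ therefore lie within $O(s^{20k})$ of the cubes
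$$a_{i,j}+Q((1-8s)\theta_i/2).$$
These cubes lie in $Q((1-4s)\theta_i)$ and are separated by gaps $8s\theta_i\ge s^3$. So the product is defined, and

$(*)$ *the $2^n$ visits to $U_i$ occupy disjoint subsets of $Q((1-2s)\theta_i)$.*

Lemma 3.1 gives $\varepsilon_{i+1,j}\le2\beta^{-1}(2^n\varepsilon_{i,j}+C\beta^{-i}s^{A_k}E_j)$. This proves (4) by induction.

**Until §5.8 we conjugate all maps by $\Sigma_{\sigma\beta^I}$, and treat $\pi_I$ as an arrow labelled by the identity.** Every arrow then has error at most $s^{10k}E_j$ in $C^j$, for $j=r,r+1$. The loops at $C_3$ and $C_4$ associated with $G\in\mathcal G$ are respectively
$$\mathrm{id}\pm s\hat G+O(s^2)\quad\text{in }C^r.\tag{6}$$

### 5.2. Switches

Put $h_0=L^{-2}$ and $J=4K+3$. The words in this subsection move points by $O(h_0)$. The estimates hold on any fixed $(x,p)$-box in the interior of $Q(3)\times Q(1)$.

For $\sqrt s\le h\le h_0$, let $D_G$ be the $G$-loop at $C_3$ repeated $\lfloor h/s\rfloor$ times. Summing the increments in (6) and using Lemma 3.1 gives $D_G=\mathrm{id}+h\hat G+O(h^2)$ in $C^r$.

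A *switch* of size $h$ is a pair of words $(W_0,W_1)$, defined recursively. The switches of depth $0$ are $(\text{empty word},D_G)$. From a switch $(W_0,W_1)$ of depth $j$ and $G\in\mathcal G$, we form the switch of depth $j+1$
$$(W_0D_GW_1,\ W_1D_GW_0).$$

**Lemma 5.1.** *For each switch of depth $j\le J$ there are polynomial fields $Y,H$, depending only on the successive choices of $G$, such that*
$$W_0=\mathrm{id}+h\hat Y+O(h^2)\ \text{ in }C^r,\qquad W_1-W_0=h^{j+1}\hat H+O(h^{j+2})\ \text{ in }C^{r-j}.$$
*The span of the fields $H$ of depth $j$ contains $\mathfrak g_{j+3}$.*

*Proof.* The first formula holds because $W_0$ is a product of boundedly many $D_G$. The remaining assertions are clear at depth $0$.

For the induction, put $\Delta=W_1-W_0$, $\Phi=D_GW_0$, $\Psi=W_0D_G$ and $Z=G+Y$. Both $\Phi$ and $\Psi$ equal $\mathrm{id}+h\hat Z+O(h^2)$ in $C^r$. The new difference is $\Delta\circ\Phi-(\Psi W_1-\Psi W_0)$. In $C^{r-j-1}$ we have
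$$\Delta\circ\Phi=\Delta+h^{j+2}D\hat H\cdot\hat Z+O(h^{j+3}),$$
$$\Psi W_1-\Psi W_0=\Delta+h^{j+2}D\hat Z\cdot\hat H+O(h^{j+3}).$$
Here we expand the polynomial terms and apply the mean value theorem to the remainders, which costs one derivative. So the new field is $[G+Y,H]$.

Subtracting two choices of $G$ gives $[G-G',H]$. The assertion about the span now follows from Lemma 3.3. ∎

Exchanging the two words of a switch replaces $H$ by $-H$. Let $\mathcal S$ be the finite list of types of depth-$J$ switches, taken with both orders.

Let $h_t=2^{-t}h_0$. For each $t\ge0$ with $h_t\ge\sqrt s$, take $q$ copies of size $h_t$ of every member of $\mathcal S$. The constant $q$ is fixed in §5.4. Arrange all these switches in a fixed order.

A *setting* selects one word from each switch. Concatenating the selected words gives a word $W$ at $C_3$. The *default* setting selects every first word. Let $W^-$ be the default word in reverse order, with each loop replaced by the corresponding loop at $C_4$. **The word $W^-$ does not depend on the setting.**

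Both $W$ and $W^-$ have $O(h_0/s)$ letters. By Lemma 3.1, all their subwords are $\mathrm{id}+O(h_0)$ in $C^r$. For the default setting,
$$W^-\circ(C_3\to C_4)\circ W=\mathrm{id}+O(s)\quad\text{in }C^r.\tag{7}$$
To see this, compare each loop with the exact flow $\exp(\pm s\hat G)$. The exact flows cancel. By (6), each step changes the accumulated discrepancy $\delta$ to at most $(1+Cs)\delta+Cs^2$. There are at most $1/s$ steps.

### 5.3. Routes

Put
$$s'=s^6,\qquad\rho=(1-4s)\theta_I\asymp s^2,\qquad b=s^K.$$
The graph $\Gamma'=\Gamma(s',k')$ has fewer than $L$ cells and fewer than $L$ arrows. Number its cells $\alpha=0,1,\dots$, starting with $U_0'$. Number its arrows $\iota=0,1,\dots$, starting with $\pi'$. At each new cell, number the outgoing arrows by distinct integers in $[0,d)$, and do the same for the incoming arrows. Give $\pi'$ the outgoing number $0$.

Place the new cell $\alpha$ inside $C_0$ by the chart
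$$R_\alpha(x,p,z)=(\alpha ds\,\mathbf e+\rho x,\ bp,\ \rho bz).$$

Consider a new arrow $e$ with number $\iota$, outgoing number $j^-$ and incoming number $j^+$. Its label is $[T',\varphi']$, with $T',\varphi'$ polynomials of degree at most $3$. Coefficientwise, $T'=\lambda x+a+O(s')$ and $\varphi'=O(s')$, where $a\in Q(1)$ and $\lambda\in\{\frac12,1,2\}$. The *route* of $e$ is the following path in the old graph.

1. Go from $C_0$ to $C_1$ by the arrow with index $j^-$.
2. If $e\ne\pi'$, go to $C_2$, take its loop $2\iota/\lambda$ times, and enter $C_3$ by the arrow labelled $[\lambda x]$. If $e=\pi'$, go to $U_I$, apply $\pi_I$, and enter $C_3$.
3. Apply $W$, with a setting to be chosen for $e$. Go to $C_4$ and apply $W^-$.
4. Go to $C_5$ and take its loop $2\iota$ times. Go to $C_6$, and return to $C_0$ by the arrow with index $j^+$.

Let $F$ be the resulting contact map, with the centres of the source and target charts translated to $0$. It is defined on $Q(3\rho)\times Q(1/8)\times\mathbb R$, since all positions stay in $Q(1)$ and all momenta stay in $Q(1/2)$. For $e=\pi'$ we replace $Q(3\rho)$ by $Q(\rho)$. The visit to $U_I$ then lies in $Q((1-2s)\theta_I)$.

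Apply Lemma 3.1 before and after the dilation. It shows that each initial part of the route is within $O(h_0)$ in $C^r$ of a lift $[x+\tilde a]$ or $[\lambda x+\tilde a]$.

We want $F$ to approximate $[T,\varphi]$, where
$$T(x)=\rho T'(x/\rho),\qquad\varphi(x)=\rho b\,\varphi'(x/\rho).$$
The coefficients of $T-\lambda x$ and of $\varphi$ are $O(s^2)$. For every setting, Lemma 3.1 gives
$$\|F-[T,\varphi]\|_r\le C,\qquad\|F-[T,\varphi]\|_{r+1}\le C(1+E_{r+1}).\tag{8}$$

### 5.4. Choosing the setting

Write $F=(X,P,z+S)$. Let $\mathcal E$ be the $K$-jet at $0$ of
$$x\mapsto\big(X(x,0)-T(x),\ S(x,0)-\varphi(x)\big).$$
The translations by multiples of $\tau$ cancel along the route. So (7) gives $|\mathcal E|=O(Ls)$ for the default setting.

Suppose we change one switch of size $h$ from its first word to its second. Whatever the other choices are, $\mathcal E$ changes by
$$h^{J+1}\big(v_H+O(h_0)\big),\tag{9}$$
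where $v_H$ is the $K$-jet at $0$ of $H(\lambda x+2\iota\tau\mathbf e)$. Indeed, in $C^r$ the part of the route before the switch is $[\lambda x+2\iota\tau\mathbf e]+O(h_0)$, and the part after it is a translation plus $O(h_0)$. Thus (9) follows from Lemma 5.1, since $r-J\ge K$.

The span of the fields $H$ contains $\mathfrak g_K$. This space is invariant under affine substitution in $x$, and the substitutions above range over a compact set. So every $K$-jet $v$ is a combination of the $v_H$ with coefficients $O(|v|)$. Since both signs occur, we may take the coefficients nonnegative. Rounding them down gives integers $n_H$, one for each member of $\mathcal S$, with
$$0\le n_H\le B_1|v|,\qquad\Big|v-\sum n_Hv_H\Big|\le B_0 .$$
The constants $B_0,B_1$ do not depend on $q$. Set $B=2^{J+1}(B_0+1)$ and $q=\lceil B_1B\rceil$.

Initially $|\mathcal E|\le Bh_0^{J+1}$, because $h_0^{-1}$ is only a power of a logarithm of $1/s$. Suppose $|\mathcal E|\le Bh_t^{J+1}$ and the switches of size $h_t$ are still in their default position. Apply the rounding to $v=-h_t^{-J-1}\mathcal E$, and change $n_H$ switches of each type and size $h_t$. By (9), the new error is at most
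$$(B_0+O(h_0))h_t^{J+1}\le Bh_{t+1}^{J+1}.$$
After the last size has been used,
$$|\mathcal E|\le Bs^{(J+1)/2}=O(\rho^{K+1}).\tag{10}$$

### 5.5. The new network: proof of (a)

Define $g'_e=R_{e^+}^{-1}\circ(\text{route of }e)\circ R_{e^-}$. This is a contact map on the required domain, with components
$$X'=\rho^{-1}X(\rho x,bp),\quad P'=b^{-1}P(\rho x,bp),\quad S'=(\rho b)^{-1}S(\rho x,bp).$$

First consider derivatives of order at least $K+1$. Since $b\le\rho$, rescaling multiplies them by at most $\rho^{K+1}/(\rho b)=O(s^K)$. By (8), the derivatives of $g_e'-[T',\varphi']$ of orders $K+1,\dots,r$ are $O(s^K)$. Those of order $r+1$ are $O(s^K(1+E_{r+1}))$.

For the lower orders, put $\delta=s^{K-2}$. Taylor's formula, (8) and (10) give
$$X'(\cdot,0)=T'+O(\delta),\qquad S'(\cdot,0)=\varphi'+O(\delta)\qquad\text{in }C^r.$$
The identity (1) says that
$$P'=(\partial_xX')^{-\top}(p+\partial_xS'),\qquad\partial_pS'=P'\cdot\partial_pX'.\tag{11}$$
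So $P'(\cdot,0)=O(1)$ in $C^{r-1}$. Directly from the scaling, $\partial_pX'=O(b/\rho)=O(\delta)$ and $\partial_pP'=O(1)$ in $C^{r-1}$. Hence $X'=T'+O(\delta)$ and $P'=O(1)$ in $C^{r-1}$.

The second identity in (11) now gives $S'=\varphi'+O(\delta)$ in $C^{r-2}$. The first shows that $P'$ is within $O(\delta)$ of the momentum component of the label in $C^{r-3}$. Note that $r-3\ge K$.

Finally, $\delta=s\cdot(s')^{A_{k+1}}\le s\cdot(s')^{A_{k'}}$. Thus $E'_r\le Cs$ and $E'_{r+1}\le Cs(1+E_{r+1})$. This proves (a).

### 5.6. Separation

Call the $x$-projection of the image of the domain of $g'_e$ under a nonempty proper initial part of its route a *patch*. Patches have diameter $O(\rho)$, and none lies in $C_0$. We claim that any two patches in the same cell are at distance at least $s/3$, whether or not they belong to the same route.

- In $C_1$ and $C_2$, the patches of $e$ lie at $\big((e^-d+j^-)s+t\tau\big)\mathbf e+O(\rho)$, where $t$ counts the loops taken. The integers $e^-d+j^-$ are different for different arrows, and $Lds\ll\tau$.
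- In $C_5$ and $C_6$, argue backwards from the endpoint. By §5.5, the endpoint is within $O(\rho)$ of the centre of the target chart. The same reasoning then applies with $e^+d+j^+$.
- In $C_3$ and $C_4$, route $\iota$ stays within $O(h_0)\ll\tau$ of $2\iota\tau\mathbf e$. This separates different routes. Along one route, each loop at $C_3$ increases $x_1$ by at least $s/2$, and each loop at $C_4$ decreases it by at least $s/2$.
- A patch in the additional cell of a loop has the same position as the next patch, up to $O(s^{10k})$.
- The cells $U_I$ and $V_I$ contain one patch each.

This proves the claim.

### 5.7. Pulling back along the routes

Let a configuration of the new network be given. On $C_0$, take the sum of the functions
$$\rho b\,f'_\alpha\big((x-\alpha ds\,\mathbf e)/\rho\big).$$
They have disjoint supports and $C^k$ norm at most $b\rho^{1-k}\le1$.

For each new arrow $e$, transport the summand belonging to $e^-$ by every nonempty proper initial part of its route. Use a cutoff on $Q(3\rho)$ equal to $1$ on $Q(5\rho/2)$. For $e=\pi'$, use a cutoff on $Q(\rho)$ equal to $1$ on $Q((1-s')\rho)$. These cutoffs have $C^k$ norm $O(s^{-8k})$.

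In each cell, add the transported functions. By §5.6 their supports are disjoint, so the sums have $C^k$ norm $O(s^{-8k})$. For $x\in\operatorname{supp}w'_e$, every step of the route is tight. For the last step this is the tightness of $e$ at $x$. For the other steps it holds by construction.

At each step, push $w'_e\,dx$ and $\omega'_e$ forward to the starting position of that step, and assign them to the old arrow used. Add the contributions on each old arrow. On a given arrow they have disjoint supports. The weights obtained are smooth, and by Lemma 3.2 their $C^\ell$ norms are at most $C\rho^{-n-\ell}\|w'\|_\ell$ for $\ell\le k-2$.

The divergence telescopes along each route. What remains is the new divergence, placed in $C_0$ by the disjoint charts $R_\alpha$.

### 5.8. Unstacking: proof of (b) and (c)

Return to the original coordinates. This multiplies all functions by $\sigma\beta^I$, so their $C^k$ norms become $O(\beta^Is^{2k})$. It remains to replace $\pi_I$ by actual arrows. We discard the provisional weight on $\pi_I$ and the provisional function on $V_I$. We keep the measure on $\pi_I$ and call it $\omega^{(I)}$.

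Choose cutoffs $\chi_i,\psi_i$ with $C^\ell$ norms $O(s^{-3\ell})$ as follows:

- $\chi_i=1$ on $Q((1-s)\theta_i)$, with support in $\operatorname{int}Q(\theta_i)$;
- $\psi_i=1$ on $Q((1-2s)\theta_i)$, with support in $Q((1-s)\theta_i)$.

For $i=I,\dots,0$ we construct $f_{U_i}$ and a measure $\omega^{(i)}$, both supported in $Q((1-2s)\theta_i)$. The measure has mass $m_i=2^{n(I-i)}\mathfrak m'$, and
$$\|\beta^{-i}f_{U_i}\|_k\le\tfrac34,\qquad\omega^{(i)}\le(1+Cs)^{I-i+1}\kappa'\,m_i\theta_i^{-n}\,dx.\tag{12}$$
For $i=I$, the data from §5.7 have these properties. The density bound holds because $\rho=(1-4s)\theta_I$ and the two arrows preceding $\pi_I$ are $\mathrm{id}+O(s^{10k})$.

Given $f_{U_i}$, let $\beta^{-i}f_{V_i}$ be the transport of $\beta^{-i}f_{U_i}$ by $\bar\pi_i$ with cutoff $\chi_i$. By (4), its $C^k$ norm is at most $\frac34+O(s^{17k})\le1$. The map $\pi_i$ is then tight on all of $Q((1-s)\theta_i)$. For $i=I$, this gives the same jets as before along the route of $\pi'$ over $\operatorname{supp}w'_{\pi'}$. So that route remains tight.

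Suppose the data for $i+1$ have been constructed. The map $\Lambda_i$ sends the jet graph of $\beta^{-i-1}f_{U_{i+1}}$ to that of $\beta^{-i}f_{U_{i+1}}(\lambda_i\,\cdot)$. This function has $C^k$ norm at most $2^k\beta=\frac12$. Transport it, with cutoff $\chi_{i+1}(\lambda_i\,\cdot)$, by each of the $2^n$ initial parts of (5) that end in $U_i$. Let $\beta^{-i}f_{U_i}$ be the sum of the results. By $(*)$ and Lemma 3.2, it has the required support and $C^k$ norm at most $\frac12+O(s^{17k})$.

For $x\in Q((1-s)\theta_{i+1})$, every step of (3) is now tight:

- the steps $\mathrm{in}_i$ and $\mathrm{ret}_{i,j}$, by the definition of $f_{U_i}$;
- the steps $\pi_i$, by the definition of $f_{V_i}$;
- the step $\mathrm{out}_i$, because $\pi_{i+1}$ is tight at $x$.

Push $\omega^{(i+1)}$ along these steps. This defines the measures on $\mathrm{in}_i$, $\mathrm{ret}_{i,j}$ and $\mathrm{out}_i$. Let $\omega^{(i)}$ be the sum of the $2^n$ contributions to $\pi_i$. They have disjoint supports by $(*)$, and the embeddings involved have Jacobians $\lambda_i^{-n}(1+O(s^{20k}))$. Since $\lambda_i/\theta_{i+1}=2/((1-8s)\theta_i)$, (12) follows for $i$. The divergence is unchanged.

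We have $(1+Cs)^{I+1}\le1+\sqrt s$. So (12) gives, for every $i$,
$$\omega^{(i)}\le w^{(i)}dx,\qquad w^{(i)}:=2m_i\theta_i^{-n}\psi_i .$$
Define the weights on $\mathrm{in}_i$, $\mathrm{ret}_{i,j}$ and $\mathrm{out}_i$ by pushing $w^{(i+1)}dx$ along the same steps. Finally set $w_\pi=w^{(0)}$ and $\omega_\pi=\omega^{(0)}$.

These weights are smooth, are supported on tight points, and dominate the measures. Their $C^\ell$ norms are at most $C\mathfrak m\,s^{-2n-3\ell}$ for $\ell\le k-2$. Together with §5.7, this proves (b).

The whole construction consists of finitely many compositions with fixed smooth maps, multiplications by fixed cutoffs, inversions of embeddings, and pushforwards by them. The derivatives of these embeddings are uniformly invertible. By the formula for $\nabla\tilde f$ in Lemma 3.2, transport loses no derivatives. The chain rule gives (c). ∎

## 6. Proof of Theorem A

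Fix $s_0$ as in Theorem 4.2. Let $\Gamma=\Gamma(s_0,2)$, with labels $[T_e,\varphi_e]$. We take $s_0$ so small that each $T_e$ embeds a neighbourhood of $Q(8)$ into $\operatorname{int}Q(20)$.

### 6.1. The cost

A *link* is a pair of coordinate cubes, one in $M$ and one in $N$, each identified with $Q(8)$. Its *diagonal* is the set $\{x=y\}$ in these coordinates. We use three kinds of links.

**The central link.** Choose any link. In its coordinates, fix disjoint closed cubes $Q_{\rm left},Q_{\rm right}\subset\operatorname{int}Q(1/4)$. All the coordinate cubes placed below in $Q_{\rm left}\subset M$ or $Q_{\rm right}\subset N$ lie in the interior and are pairwise disjoint.

**Covering links.** Choose finitely many coordinate cubes in $N$ that avoid the central $Q(1/3)$, such that the interiors of their subcubes $Q(1)$ cover the complement of the central $\operatorname{int}Q(1/2)$. Link each to its own cube in $Q_{\rm left}\subset M$. Do the same with $M$ and $N$ exchanged, using cubes in $Q_{\rm right}\subset N$.

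**Network links.** For each cell of $\Gamma$, place a copy of $Q(20)$ in $Q_{\rm left}\subset M$. For each arrow $e$, place a copy $Y_e$ of $Q(8)$ in $Q_{\rm right}\subset N$. The first link of $e$ joins $Y_e$ to $Q(8)$ in the cell $e^-$. The second joins $Y_e$ to $T_e(Q(8))$ in the cell $e^+$, with coordinate $T_e^{-1}$.

The diagonals are pairwise disjoint; for the two links of one arrow, this uses $e^-\ne e^+$. Choose a small $\delta>0$ so that the sets
$$Z^+=\{x,y\in Q(8):|x-y|\le2\delta\}$$
of the different links are disjoint. In each link let $Z=\{x,y\in Q(4):|x-y|\le\delta\}$.

Let $\Psi\ge0$ be a smooth function whose zero set is the union of the sets $Z$. Choose a smooth $c_0\ge\Psi$ with $c_0=\Psi+\frac12|x-y|^2$ on each $Z^+$. For a small $b>0$, let $c_1=c_0+b\phi$. Here $\phi$ is a fixed smooth function which equals $\varphi_e(x)$, in link coordinates, on the set $Z^+$ of the second link of each $e$, and vanishes on the other sets $Z^+$.

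The set $\mathcal U$ will be a small $C^{r_2+2}$-neighbourhood of $c_1$, chosen after $b$. Fix $c\in\mathcal U$ and put $\tilde c=c-\Psi$. Below, a function is *small* if its $C^2$ norm can be made as small as we wish, uniformly in $c$, by the choice of $b$ and $\mathcal U$.

### 6.2. The network of a perturbed cost

For an arrow $e$ and $(x,p,z)\in Q(3)\times Q(b)\times\mathbb R$, solve
$$\partial_x\tilde c(x,y)=p,\qquad\partial_y\tilde c(x',y)=\partial_y\tilde c(x,y).$$
Here $(x,y)$ lies in the first link of $e$ and $(x',y)$ lies in the second. In cell coordinates, define
$$G_e(x,p,z)=\big(x',\ \partial_x\tilde c(x',y),\ z+\tilde c(x',y)-\tilde c(x,y)\big).$$
Differentiating the last component gives (1). For $c=c_1$ we get $y=x-p$ and $G_e=[T_e,b\varphi_e]$.

By the implicit function theorem and (2), if $\mathcal U$ is small enough then the maps $(G_e)^b$ form an $(s_0,2)$-network with $E_{r_2}\le1$. Theorem 4.2 supplies a configuration $(f,w,\omega)$ with zero divergence. On each cell $\alpha$ we will take $u=bf_\alpha$, which is small.

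### 6.3. Global potentials

In a link, and for small $u$, define
$$u^*(y)=\min_{|x-y|\le2\delta}\big(\tilde c(x,y)-u(x)\big),\qquad y\in Q(7).$$
The function being minimized is uniformly convex in $x$. The minimizer $x(y)$ is therefore unique, and it is a smooth embedding that is $C^1$-close to the identity. Since $\nabla u^*(y)=\partial_y\tilde c(x(y),y)$, the function $u^*$ is smooth and small.

Define $v_*$ symmetrically. The critical point equations show that the two transforms are inverse to each other away from the boundary. They are also local: $u^*(y)$ depends only on $u$ in a neighbourhood of $y$ that we can make as small as we wish.

**The function on $Y_e$.** Let $u^*_-,u^*_+$ be the transforms of $bf_{e^-},bf_{e^+}$ through the two links of $e$. Let $y_e(x)$ be the inverse of the minimizer map of the first link. Tightness at $x\in\operatorname{supp}w_e$ says that the two minimizers at $y_e(x)$ are $x$ and $t_e(x)$, and that the two minimum values agree.

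Thus $\Delta=u_-^*-u_+^*$ vanishes on $F_e=y_e(\operatorname{supp}w_e)$. This set is the closure of an open set, so $\Delta$ vanishes there to infinite order.

There is a small smooth $\zeta$ with $\zeta\ge|\Delta|$ on $Q(5)$ and $\zeta=0$ on $F_e$. If $F_e$ is empty, take a constant. Otherwise, cut $\Delta$ off outside $Q(5)$ and take a Whitney decomposition of $\mathbb R^n\setminus F_e$. For each Whitney cube $q$, let $\chi_q$ be the standard cutoff equal to $1$ on $q$, and set
$$\zeta=\sum_q\big(\sup_q|\Delta|\big)\chi_q .$$
The bounds $|\Delta|\le C_j\operatorname{dist}(\cdot,F_e)^j$, valid for every $j$, show that $\zeta$ is smooth. The bound $|\Delta|\le C\|\Delta\|_2\operatorname{dist}(\cdot,F_e)^2$ gives $\|\zeta\|_2\le C\|\Delta\|_2$.

Put $v_e=u_-^*-\zeta$. Then $v_e\le\min(u_-^*,u_+^*)$ on $Q(5)$, and all three functions agree on $F_e$.

**Gluing.** In the central link, let $\chi$ equal $1$ on $Q(6)$ and have support in $\operatorname{int}Q(7)$. Let $v_0=\chi\cdot0^*$, extended by zero to $N$. Using fixed cutoffs, choose small smooth functions as follows.

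- The function $u_L$ is supported in $Q_{\rm left}\subset M$. It equals $bf_\alpha$ on each cell. For each covering link with a cube in $Q_{\rm left}$, it equals $(v_0)_*$ on the subcube $Q(6)$, the transform being taken in that link.
- The function $v_R$ is supported in $Q_{\rm right}\subset N$. It equals $v_e$ on $Q(5)\subset Y_e$. For each covering link with a cube in $Q_{\rm right}$, it equals that link's $0^*$ on the subcube $Q(6)$.

Let $\chi_R$ equal $1$ near $Q_{\rm right}$ and have support in $Q(1/4)\setminus Q_{\rm left}$. With transforms taken in the central link, set
$$u=u_L+\chi_R\,(v_R)_*,\qquad v=\chi\,u^* .$$
Then $u=u_L$ on $Q_{\rm left}$ and $u=0$ outside the central $Q(1/4)$. By locality, $v=v_R$ on $Q_{\rm right}$ and $v=v_0$ outside the central $Q(1/3)$.

Consequently $v=u^*$ on $Q(5)$ in the central link and in every covering link. In every network link, $v\le u^*$ on $Q(5)$. So $u(x)+v(y)\le\tilde c\le c$ on a fixed neighbourhood of the sets $Z$. Outside this neighbourhood, $c_0$ has a positive lower bound, while $u$, $v$ and $c-c_0$ are small. Therefore
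$$u(x)+v(y)\le c(x,y)\quad\text{on }M\times N.\tag{13}$$
Any plan concentrated on the equality set of (13) is optimal. For $y\in Q(3)$, the minimizing pair $(x(y),y)$ of any link lies in $Z$, where $\tilde c=c$.

### 6.4. The optimal plans

For $|t|\le1$, define
$$\gamma_t=\sum_e\Big[(\mathrm{id},y_e)_\#(w_e\,dx+t\omega_e)+(t_e,y_e)_\#(w_e\,dx-t\omega_e)\Big].$$
These measures are nonnegative because $\omega_e\le w_e\,dx$. They are concentrated on the equality set of (13). They are pairwise distinct, because the links are disjoint and $\omega_\pi\ne0$.

The second marginal of $\gamma_t$ does not depend on $t$. The first marginal changes by $t$ times the divergence, which is zero. So both marginals equal those of $\gamma_0$. They have smooth densities, since the $w_e$ are smooth and $t_e,y_e$ are restrictions of smooth embeddings.

It remains to make the densities positive and to prescribe $\mu$. In each central or covering link, push forward by $y\mapsto(x(y),y)$ a smooth nonnegative density that is positive on $Q(1)$ and supported in $Q(2)$. The sum $\gamma^N$ has smooth marginals, and its second marginal is everywhere positive.

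For small $\varepsilon>0$, subtracting the first marginal of $\varepsilon(\gamma^N+\gamma_0)$ from $\mu$ leaves a smooth positive density. Split it by a partition of unity subordinate to the open unit cubes in $M$ of the central and covering links. Transport each piece along the minimizer graph of its link, and call the sum $\gamma^M$. Then the measures
$$\gamma^M+\varepsilon(\gamma^N+\gamma_t),\qquad|t|\le1,$$
are distinct optimal plans. Their first marginal is $\mu$, and their common second marginal $\nu$ has a smooth positive density. This proves the first assertion of Theorem A.

For the second assertion, take any smooth cost. A $C^1$-small change makes it equal to its affine Taylor polynomial on a small coordinate product $U\times V$. The modified cost $\bar c$ has the form $a(x)+a'(y)$ there. Perform the construction above with the central link inside $U\times V$.

For every $\varepsilon>0$ and $c\in\mathcal U$, the costs $c$ and $\bar c+\varepsilon c$ have the same optimal plans between measures supported in $U$ and $V$. The normalized measures $\gamma_t$ therefore show non-uniqueness throughout the open set $\bar c+\varepsilon\,\mathcal U$. This set contains $\bar c+\varepsilon c_1$, which tends to $\bar c$ as $\varepsilon\to0$. ∎
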